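\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\TT}{\mathcal T}
\newcommand{\CC}{\mathbb C}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\nc}{\mathrm{NC}}

\title{Cumulants and classification of cyclic independences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Arizmendi, C\'ebron and Gilliers reduced cyclic conditional freeness to cyclic freeness by subtracting inverse Markov--Krein transforms, and characterized it by cumulants. We determine the full range of this theorem. We first extend it, with amalgamation, to a cyclic version of Hasebe's indented independence. We then prove that, for any natural independence with finitely many states, every natural associative rule coupling a trace to the states is of this kind. On the way we extend Muraki's classification from one state to any finite number of states.
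\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In non-commutative probability, an independence is a rule which computes mixed moments from marginal ones. For one state, Muraki \cite{Mur}, following Speicher \cite{Spe97} and Ben Ghorbal and Sch\"urmann \cite{BGS}, showed that there are five natural rules: tensor, free, Boolean, monotone and antimonotone. With several states there are more, such as the conditional freeness of Bo\.zejko, Leinert and Speicher \cite{BLS} and the \emph{indented independence}, or $\alpha$-freeness, of Hasebe \cite{Has}. The axioms for several states were laid down in \cite{MS}, but to our knowledge no classification has been available; see the discussion in \cite{Sch}.

A \emph{cyclic} independence involves a trace in addition to the states. Cyclic monotone independence \cite{CHS} and cyclic Boolean independence \cite{AHL} describe operators with discrete spectrum. C\'ebron and Gilliers \cite{CG} introduced \emph{cyclic conditional freeness}, which involves two states $\psi,\varphi$ and a trace $\omega$, to describe $1/N$ corrections in a random matrix model.

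Our starting point is the main theorem of Arizmendi, C\'ebron and Gilliers \cite{ACG}. It says that subtracting from $\omega$ multivariate inverse Markov--Krein transforms of $\varphi$ and $\psi$ turns cyclic conditional freeness into the simpler \emph{cyclic freeness}, and that both are characterized by the vanishing of mixed cumulants. This theorem concerns one scalar-valued symmetric independence. In particular it does not provide cumulants for cyclic monotone independence, where the order of the algebras matters.

We prove that the reduction and the characterization by cumulants hold for \emph{every} natural cyclic independence in which the trace interacts with the states.

\subsection{Main Contributions}

Algebras are complex and associative. No positivity is assumed: a \emph{trace} is any linear functional with $\omega(ab)=\omega(ba)$, and a \emph{state} is a linear functional, unital when we work with unital algebras.

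Fix unital inclusions $\B\subset\A$ and $\B\subset\D$, unital $\B$-bimodule maps
\[
\psi,\theta\colon\A\to\B,\qquad \varphi\colon\A\to\D,
\]
and traces $\omega$ on $\A$ and $\tau$ on $\D$. The \emph{scalar case} is $\B=\D=\CC$, $\tau=\mathrm{id}$. Let $\B\subset\A_i\subset\A$ be subalgebras indexed by a totally ordered set $I$. Put $\psi_{ij}=\psi$ if $i>j$, and $\psi_{ij}=\theta$ if $i<j$.

A sequence $a_k\in\A_{i_k}$, $1\le k\le n$, is \emph{centered} if $i_k\ne i_{k+1}$ and $\psi_{i_ki_{k+1}}(a_k)=0$ for all $k<n$. It is \emph{cyclically centered} if moreover $i_n\ne i_1$ and $\psi_{i_ni_1}(a_n)=0$.

\begin{definition}[Cyclic indented independence]
The $\A_i$ are \emph{indented} if, for every centered sequence,
\begin{equation}\label{eq:ind}
\chi(a_1\cdots a_n)=\chi(a_1)\cdots\chi(a_n),\qquad \chi\in\{\psi,\theta,\varphi\}.
\end{equation}
They are \emph{cyclically indented} if in addition, for every cyclically centered sequence,
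\begin{equation}\label{eq:cyc}
\omega(a_1\cdots a_n)=\tau\big(\varphi(a_1)\cdots\varphi(a_n)\big).
\end{equation}
They are \emph{cyclically ordered free} for $(\psi,\theta,\omega)$ if \eqref{eq:ind} holds for $\psi$ and $\theta$, and \eqref{eq:cyc} holds with right-hand side $0$.
\end{definition}

\begin{example}
In the scalar case, \eqref{eq:ind} is Hasebe's independence. For $\psi=\theta$ the two cyclic notions are cyclic conditional freeness and cyclic freeness. If $\A$ is a unitization with augmentation $\delta$, then $(\psi,\theta)=(\delta,\delta)$ gives cyclic Boolean independence and $(\psi,\theta)=(\varphi,\delta)$ gives cyclic monotone independence.
\end{example}

Let $T(\A)=\B\oplus\bigoplus_{n\ge1}\A^{\otimes_\B n}$, and let $T_i$ be the subalgebra generated by $\B$ in degree zero and $\A_i$ in degree one. We extend $\psi,\theta,\varphi,\omega$ to $T(\A)$ through the multiplication map $\mu\colon T(\A)\to\A$. Define $[\varphi]_\tau$ on $T(\A)$ by $[\varphi]_\tau=\tau$ on $\B$ and
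\begin{equation}\label{eq:MK}
[\varphi]_\tau(a_1\otimes\cdots\otimes a_n)=\sum_{\emptyset\ne K\subset[n]}(-1)^{|K|-1}\,\tau\big(\varphi(u_1)\cdots\varphi(u_{|K|})\big).
\end{equation}
Here $u_1,\dots,u_{|K|}$ are the successive arcs obtained by cutting the cyclic word $a_1\cdots a_n$ before each position of $K$. In the scalar case this is the inverse Markov--Krein transform $[\varphi]$ of \cite{ACG} (see also \cite{FH}), in the form given by Zazueta-Obeso \cite{Zaz}. We set
\[
\gamma=\omega-[\varphi]_\tau-[\psi]_\sigma,\qquad \sigma=\omega|_\B-\tau|_\B .
\]
This functional vanishes on $\B$, and it is a trace on $T(\A)$ by \eqref{eq:compress} below.

We next define the cumulants. In a non-crossing partition $\pi\in\nc(n)$, the \emph{parent} of a block is the innermost block enclosing it, and blocks with no parent are \emph{outer}. A \emph{rooted} partition is a pair $(\pi,V)$ with $V\in\pi$. For these we read each cyclic interval of $[n]\setminus V$ clockwise, define parents inside it as before, and let $V$ be the parent of its outer blocks.

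Given a total order $\lambda$ on the blocks, we evaluate a partition from the inside out, as in \cite{Spe98}. A block $W$ with parent $P$ is replaced by
\[
\kappa^\psi(a_W)\ \text{ if }W>_\lambda P,\qquad \kappa^\theta(a_W)\ \text{ if }W<_\lambda P,
\]
and this element of $\B$ is absorbed in an adjacent argument. Applying $\kappa^\chi$ to the outer blocks and multiplying from left to right gives $\kappa^\chi_{\pi,\lambda}$. For a rooted partition, applying $\kappa^\omega$ to the root gives $\kappa^\omega_{\pi,V,\lambda}$.

\begin{definition}[Cumulants]
The maps $\kappa^\psi,\kappa^\theta,\kappa^\varphi,\kappa^\omega$, with values in $\B,\B,\D,\CC$, are defined recursively by
\begin{align}
\chi(a_1\cdots a_n)&=\sum_{\pi\in\nc(n)}\mathbb E_\lambda\,\kappa^\chi_{\pi,\lambda}(a_1,\dots,a_n),\qquad\chi\in\{\psi,\theta,\varphi\},\label{eq:mc1}\\
\gamma(a_1\otimes\cdots\otimes a_n)&=\sum_{\pi\in\nc(n)}\sum_{V\in\pi}\mathbb E_\lambda\,\kappa^\omega_{\pi,V,\lambda}(a_1,\dots,a_n),\label{eq:mc2}
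\end{align}
where $\mathbb E_\lambda$ is the uniform average over the total orders of the blocks.
\end{definition}

By induction, the $\kappa^\chi$ are bimodule maps on $\A^{\otimes_\B n}$ and $\kappa^\omega$, extended by zero on $\B$, is a trace on $T(\A)$. So the evaluations are unambiguous. The scalar cumulants \eqref{eq:mc1} are due to Hasebe \cite{Has}.

\begin{theorem}\label{th:main}
The following are equivalent.
\begin{enumerate}
\item The $\A_i$ are cyclically indented.
\item The $\A_i$ are indented and the $T_i$ are cyclically ordered free for $(\psi,\theta,\gamma)$.
\item For all $a_k\in\A_{i_k}$, with position $k$ given the colour $i_k$, formulas \eqref{eq:mc1} and \eqref{eq:mc2} remain true when one sums only over partitions with monochromatic blocks and averages only over orders along which the colours are non-decreasing.
\end{enumerate}
If $\psi=\theta$, they are also equivalent to the vanishing of the mixed cumulants $\kappa^\psi,\kappa^\varphi,\kappa^\omega$.
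\end{theorem}
\begin{proof}See Section \ref{sec:proofmain}.\end{proof}

The main theorem of \cite{ACG} is the scalar case with $\psi=\theta$, where $\gamma=\omega-[\varphi]-(\omega(1)-1)[\psi]$. When $\psi\ne\theta$ mixed cumulants need not vanish, as is familiar from monotone independence, but the cumulants are extensive (Corollary \ref{cor:ext}).

We now ask which other cyclic independences exist. Let $S$ be a finite set. An \emph{$S$-space} is an algebra, not necessarily unital, with one linear functional for each $h\in S$, again written $h$. We write $A\sqcup B$ for the non-unital free product.

\begin{definition}
A \emph{natural independence} is a rule which, for all $S$-spaces $A,B$, makes $A\sqcup B$ an $S$-space, in such a way that:
\begin{enumerate}
\item[(N1)] the functionals on $A\sqcup B$ extend those on $A$ and $B$;
\item[(N2)] the rule commutes with pull-back along homomorphisms $A'\to A$, $B'\to B$;
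\item[(N3)] the rule is associative;
\item[(N4)] $h(ab)=h(ba)=h(a)h(b)$ for $a\in A$, $b\in B$, $h\in S$.
\end{enumerate}
A \emph{cyclic extension} of it is a rule which, when $A$ and $B$ also carry traces, produces a trace $\omega$ on $A\sqcup B$, so that (N1)--(N3) still hold. The extension is \emph{coupled} if $\omega$ is not determined by the traces on $A$ and $B$ alone.
\end{definition}

For $|S|=1$, (N1)--(N4) are Muraki's axioms. We require no linearity or normalization of the rule for $\omega$. To use \eqref{eq:ind} and \eqref{eq:cyc} here, we adjoin units and extend the states unitally; the zero functional $0$ becomes the augmentation.

\begin{theorem}\label{th:states}
The natural independences are exactly the following. Declare some elements of $S$ to be \emph{tensor}. Give every other $h\in S$ a \emph{type} $(h^+,h^-)\in(S\cup\{0\})^2$, in such a way that each non-zero $h^\pm$ is non-tensor and has the same type as $h$. On $A\sqcup B$, a tensor state is the tensor product of its marginals, and any other state $h$ is given by \eqref{eq:ind} with $\chi=h$ and $(\psi,\theta)=(h^+,h^-)$.
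\end{theorem}
\begin{proof}See Section \ref{sec:proofstates}.\end{proof}

\begin{theorem}\label{th:traces}
The cyclic extensions of a natural independence are exactly the following.
\begin{enumerate}
\item[(a)] Choose $\psi,\theta\in S\cup\{0\}$ such that the set $F$ of non-tensor states of type $(\psi,\theta)$ contains $\{\psi,\theta\}\setminus\{0\}$. Choose $(t_f)\in\CC^F$, put $\omega(1)=\sum_ft_f$, and require for cyclically centered sequences that
\[
\omega(a_1\cdots a_n)=\sum_{f\in F}t_f\,f(a_1)\cdots f(a_n).
\]
\item[(b)] For a constant $r\ne0$, let $r\omega$ be the free product, or the tensor product, of its marginals.
\end{enumerate}
\end{theorem}
\begin{proof}See Section \ref{sec:prooftraces}.\end{proof}

Rule (a) is \eqref{eq:cyc} for
\begin{equation}\label{eq:model}
\B=\CC,\qquad\D=\CC^{F\cup\{0\}},\qquad\varphi=(f)_{f\in F\cup\{0\}},\qquad\tau(d)=\sum_{f\in F}t_fd_f .
\end{equation}
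Thus \emph{Theorem \ref{th:main} applies to every coupled cyclic extension of every natural independence}, with
\[
\gamma=\omega-\sum_{f\in F}t_f[f].
\]

\begin{example}
Up to rescaling $\omega$, the coupled extensions of conditional freeness are cyclic conditional freeness and cyclic freeness, with $\omega(1)$ as a parameter. Those of freeness are cyclic freeness, with the same parameter. Boolean, monotone and antimonotone independence have only their known cyclic versions. Tensor independence has no coupled extension.
\end{example}

\begin{remark}
The classification concerns scalar functionals and one trace, which does not enter the rule for the states. It uses (N4), without which there are further products already for one state \cite{GL}.
\end{remark}

\subsection{Organization of the paper}
Section \ref{sec:cyclic} constructs the cyclic indented product and proves Theorem \ref{th:main}. Section \ref{sec:states} proves Theorem \ref{th:states}, using Muraki's theorem in one case. Section \ref{sec:traces} proves Theorem \ref{th:traces}.

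\section{Cyclic indented independence}\label{sec:cyclic}

\subsection{The cyclic indented product}

\begin{lemma}\label{lem:unique}
On the algebra generated by the $\A_i$, maps satisfying \eqref{eq:ind} and \eqref{eq:cyc} are determined by their restrictions to the $\A_i$.
\end{lemma}
\begin{proof}
We compute their values on $a_1\cdots a_n$ by induction on $n$. Merge neighbours from the same algebra; for the trace, $a_n$ and $a_1$ are neighbours too. Write $a_k=\mathring a_k+\psi_{i_ki_{k+1}}(a_k)$ and expand. One term is given by the rule, and the others are products of fewer elements.
\end{proof}

\begin{proposition}\label{prop:product}
Fix $\B,\D,\tau$. Suppose that $\A_1$ and $\A_2$ carry maps $\psi,\theta,\varphi,\omega$, the two traces agreeing on $\B$. These maps extend uniquely to $\A_1*_\B\A_2$ so that $(\A_1,\A_2)$ is cyclically indented. In any iterated product the factors are cyclically indented. In particular, the product is associative.
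\end{proposition}
\begin{proof}
For scalars, the two-factor construction is that of \cite{CG}. In general put $\mathring\A_1=\A_1\cap\ker\theta$ and $\mathring\A_2=\A_2\cap\ker\psi$, so that
\[
\A_1*_\B\A_2=\B\oplus\bigoplus_{n\ge1}\ \bigoplus_{i_1\ne\cdots\ne i_n}\mathring\A_{i_1}\otimes_\B\cdots\otimes_\B\mathring\A_{i_n}.
\]
Define $\psi,\theta,\varphi$ on each summand by \eqref{eq:ind}. By $\B$-linearity, \eqref{eq:ind} then holds for an arbitrary last letter. The functional $\omega$ is given for $n\le1$. Define it by \eqref{eq:cyc} for even $n\geq 2$, and recursively by
\[
\omega(a_1\cdots a_n)=\omega\big((a_na_1)a_2\cdots a_{n-1}\big)
\]
for odd $n\ge3$. By induction these expressions are $\B$-balanced, and $\omega(bx)=\omega(xb)$ for $b\in\B$.

Let $y$ be a reduced word beginning and ending in $\mathring\A_j$, and let $a,a'\in\A_i$ with $i\ne j$. Then $\omega(aya')=\omega(a'ay)$. We have just seen this for $a'\in\B$. For $a,a'\in\mathring\A_i$ it is the definition, and for $a\in\B$, $a'\in\mathring\A_i$ it holds because $\tau$ is a trace. The elements $aya'$ and $\A_i$ span the free product, so $\omega(cx)=\omega(xc)$ for all $c\in\A_i$ and all $x$. Hence $\omega$ is a trace.

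Now take the product of two algebras, each generated by a cyclically indented family. Split a centered, or cyclically centered, sequence involving both families into maximal runs from one family, after a rotation in the cyclic case. Each run is centered, so $\psi,\theta,\varphi$ factorize over it. If a run is followed by another one, the map $\psi_{ij}$ which kills its last letter therefore kills its product. This map depends only on the family containing the run. So the products of the runs form a centered, or cyclically centered, sequence for the two algebras, and \eqref{eq:ind} and \eqref{eq:cyc} follow for the union of the families. Lemma \ref{lem:unique} gives uniqueness and associativity.
\end{proof}

\subsection{The Markov--Krein transform}

In \cite{ACG}, $[\varphi]$ is expressed through the compression to a hyperplane. We adapt this idea, using an algebraic version of the Jones basic construction. Make $\hat\A=\A\oplus(\A\otimes_\B\D\otimes_\B\A)$ an algebra, with the obvious actions of $\A$ and
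\[
(a\otimes d\otimes a')(c\otimes d'\otimes c')=a\otimes d\,\varphi(a'c)\,d'\otimes c'.
\]
The formulas $\Tr|_\A=0$ and $\Tr(a\otimes d\otimes a')=\tau(d\,\varphi(a'a))$ define a trace on $\hat\A$. The idempotent $p=1\otimes1\otimes1$ commutes with $\B$, and $pap=1\otimes\varphi(a)\otimes1$. With $q=1-p$, we get a homomorphism $\rho\colon T(\A)\to q\hat\A q$,
\[
\rho(b)=qbq,\qquad\rho(a_1\otimes\cdots\otimes a_n)=qa_1q\cdots qa_nq .
\]
Expanding $q=1-p$ and comparing with \eqref{eq:MK} gives
\begin{equation}\label{eq:compress}
[\varphi]_\tau=-\Tr\circ\rho .
\end{equation}

\begin{proposition}\label{prop:MK}
If the $\A_i$ are indented and $x_k\in T_{i_k}$ is a cyclically centered sequence, then
\[
[\varphi]_\tau(x_1\cdots x_n)=\tau\big(\varphi(x_1)\cdots\varphi(x_n)\big).
\]
\end{proposition}
\begin{proof}
Put $a_k=\mu(x_k)$. Then $\rho(x_k)=q(a_k+z_k)q$, where $z_k$ is a sum of elements $a'\otimes d\otimes a=a'p(1\otimes d\otimes1)pa$ with $a,a'\in\A_{i_k}$. Expand $\Tr\rho(x_1\cdots x_n)$ accordingly.

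In a term containing some $z_k$, let $z_l$ be the next such factor, with $k<l\le k+n$ and indices read modulo $n$. After a rotation, the term is a sum of traces of products containing
\begin{equation}\label{eq:vanish}
p\,a\,q\,a_{k+1}\,q\cdots q\,a_{l-1}\,q\,a'\,p,\qquad a\in\A_{i_k},\ a'\in\A_{i_l}.
\end{equation}
By $\B$-linearity, \eqref{eq:ind} needs no centering of the first letter. So $\varphi$ factorizes over every interval of the sequence $a,a_{k+1},\dots,a_{l-1},a'$. When we expand the $l-k\ge1$ factors $q$ in \eqref{eq:vanish}, all terms agree up to sign, and they cancel.

What remains is $[\varphi]_\tau(x_1\cdots x_n)=[\varphi]_\tau(a_1\otimes\cdots\otimes a_n)$. In \eqref{eq:MK}, $\varphi$ factorizes over every arc, and the signs add up to $1$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}\label{sec:proofmain}

Suppose that the $\A_i$ are indented, and let $x_k$, $a_k$ be as above. Proposition \ref{prop:MK} also applies to $(\psi,\sigma)$. It gives $[\psi]_\sigma(x_1\cdots x_n)=0$, because $i_k>i_{k+1}$ for some $k$ modulo $n$. Hence
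\[
\gamma(x_1\cdots x_n)=\omega(a_1\cdots a_n)-\tau\big(\varphi(a_1)\cdots\varphi(a_n)\big),
\]
which proves $(1)\Leftrightarrow(2)$.

Let $\TT$ be the tensor algebra over $\B$ of the external direct sum $\bigoplus_i\A_i$, and let $\TT_i\subset\TT$ be that of $\A_i$. The restricted sums in (3) define bimodule maps $\tilde\psi,\tilde\theta,\tilde\varphi$ on $\TT$, equal to the identity on $\B$, and a trace $\tilde\gamma$, equal to zero on $\B$. On each $\TT_i$ they agree with $\psi,\theta,\varphi,\gamma$.

\begin{lemma}\label{lem:skeleton}
The $\TT_i$ are indented for $(\tilde\psi,\tilde\theta,\tilde\varphi)$ and cyclically ordered free for $(\tilde\psi,\tilde\theta,\tilde\gamma)$.
\end{lemma}
\begin{proof}
By multilinearity, it suffices to evaluate $\tilde\chi$ and $\tilde\gamma$ on $x=(y_1-b_1)\cdots(y_n-b_n)$. Here $y_k\in\TT_{i_k}$ is an elementary tensor of positive degree, called a \emph{segment}, and $b_k=\psi_{i_ki_{k+1}}(y_k)$. For $\tilde\chi$ we take $b_n=0$; a last factor in $\B$ is covered by induction on $n$.

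We realize the restricted average by giving the blocks independent uniform times in $[0,1]$, and ordering them first by colour and then by time. In a partition of the letters of $y_1\cdots y_n$, call a segment \emph{isolated} if it is a union of non-root blocks. The blocks outside the isolated segments form the \emph{skeleton}.

Fix the skeleton and its times. The blocks which are outer within an isolated segment $y_k$ have a common parent $P_k$ in the skeleton, or no parent. Summing over the partitions of $y_k$ and averaging over their times replaces $y_k$ by an element $m_k$. By \eqref{eq:mc1},
\[
m_k=\chi(y_k)\ \text{ if there is no parent},\qquad m_k=\psi_{i_kj}(y_k)\ \text{ if $P_k$ has colour }j\ne i_k .
\]
If the $y_k$ with $k\in K$ are replaced by $b_k$, we obtain the sum over the skeletons avoiding these segments, with $b_k$ in place of $m_k$ for $k\in K$. So the value at $x$ is the sum over all skeletons, with $m_k-b_k$ inserted for every isolated segment.

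We claim that a non-empty skeleton contributes zero. Complete it to a partition. A \emph{gap} of a block is the interval between two consecutive elements of it, cyclically consecutive ones for the root. Some block $W$ has a gap $G$ containing a colour other than that of $W$. Indeed, the root has such a gap, and so does a block meeting two segments in the unrooted case.

Choose $G$ of minimal length. Every block inside $G$ then encloses only its own colour, and so lies in one segment. Let $y_k$ be the last segment meeting $G$ whose colour differs from that of $W$. It lies in $G$, it is isolated, and $P_k=W$. The letter after $y_k$ has the colour of $W$, which is therefore $i_{k+1}$. So $m_k=b_k$, proving the claim.

A rooted skeleton is never empty, so $\tilde\gamma(x)=0$. For $\tilde\chi$, the empty skeleton contributes $\prod_k(\chi(y_k)-b_k)$, as required.
\end{proof}

Pull $\psi,\theta,\varphi,\gamma$ back along the homomorphism $\TT\to T(\A)$, which maps $\TT_i$ onto $T_i$. Condition (2) says that the pull-backs have the properties in Lemma \ref{lem:skeleton}. Condition (3) says that they equal $\tilde\psi,\tilde\theta,\tilde\varphi,\tilde\gamma$. These statements are equivalent by Lemma \ref{lem:unique}, applied with $\tau=0$.

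If $\psi=\theta$, then $\kappa^\psi=\kappa^\theta$ and $\lambda$ plays no role. Condition (3) then says that the partitions with a mixed block contribute zero in total. By induction on $n$, this is equivalent to the vanishing of mixed cumulants. \qed

\medskip
We also obtain extensivity in the sense of Hasebe and Saigo \cite{HS}. This gives in particular algebraic cumulants for cyclic monotone independence.

\begin{corollary}\label{cor:ext}
Let $\iota_1,\dots,\iota_N\colon\A_0\to\A$ be homomorphisms which fix $\B$, preserve $\psi,\theta,\varphi,\omega$ and have cyclically indented images. Put $s=\sum_j\iota_j$. Each of the four cumulants satisfies $\kappa(s(a_1),\dots,s(a_n))=N\kappa(a_1,\dots,a_n)$.
\end{corollary}
\begin{proof}
Expand by multilinearity and apply (3). A partition $\pi$ occurs with $N^{|\pi|}$ colourings of its blocks. By symmetry, a uniform colouring followed by a uniform compatible order gives a uniform order. So $N\kappa$ solves the recursions defining the cumulants of the $s(a_k)$.
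\end{proof}

\section{Independences with several states}\label{sec:states}

\subsection{Background and notation for universal formulas}

Fix a natural independence, and possibly a cyclic extension. From now on $A,B,C,E$ are $S$-spaces, and $A<B<C$ indicates their order in the product. A \emph{word} is a product of distinct letters, each standing for an arbitrary element of a specified algebra. Its \emph{length} is the number of maximal runs from one algebra. It is \emph{alternating} if each run is one letter.

A \emph{monomial} for a word $w$ is a product $f_1(u_1)\cdots f_k(u_k)$ with $f_j\in S\cup\{\omega\}$, where each $u_j$ is a non-empty word in one algebra and each letter of $w$ is used once. The letters of $u_j$ may be in any order, and words under $\omega$ are taken up to rotation. Distinct monomials are linearly independent, since moments on free algebras can be prescribed freely.

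For states the next lemma is known \cite{BGS,MS}. We give a proof which covers the trace.

\begin{lemma}
For $h\in S\cup\{\omega\}$, $h(w)$ is a universal linear combination of monomials.
\end{lemma}
\begin{proof}
By (N3) it suffices to treat two algebras. By (N2), $h(w)$ is a function $G(\nu)$ of the family $\nu$ of all marginal moments of the letters, with repetitions allowed.

Suppose that $\nu$ and $\nu'$ differ only on products in which a letter $x$ occurs at least twice. Replace $x$ by free generators $x',x''$. Give the products without $x''$ the moments $\nu$, and give the products containing $x''$ but not $x'$ the moments $0$. We can choose the moments of the products containing both so that $x'+x''$ and the other letters have the moments $\nu'$. Since $x''$ has the same joint moments with the other letters as $0$, linearity in $x$ gives $G(\nu')=G(\nu)$.

Hence $G$ depends only on the finitely many moments $s_j=f_j(u_j)$ with no repeated letter. For each $j$ take copies $x^{(j)}$ of the letters. Let $f_j$ take the value $1$ on the $j$-th copy of $u_j$, and let all other moments vanish. Substituting $x=\sum_jt_{x,j}x^{(j)}$ gives $s_j=\prod_{x\in u_j}t_{x,j}$. It also makes $G$ a polynomial in $t$, homogeneous of degree one in $(t_{x,j})_j$ for each $x$. So $G$ is a polynomial in the $s_j$, and each of its terms uses each letter once.
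\end{proof}

As in \cite{Spe97,Mur,GV}, we concentrate on the highest coefficients. A monomial is \emph{leading} if it has exactly one factor for each algebra occurring in $w$. We write $\approx$ for equality of leading parts.

A word in $A<B<C$ can be evaluated by the grouping $(AB)|C$: first apply the two-algebra formula, then expand the moments of $A\sqcup B$. Two kinds of monomials of the first step contribute to the leading part:
\begin{itemize}
\item the leading ones;
\item those with three factors, one in each of $A,B,C$.
\end{itemize}
\emph{The second kind cannot occur if a letter of $A$ is adjacent to a letter of $B$}, since runs stay intact. The same holds for $A|(BC)$. Such an adjacency is present in all our computations of leading parts, except where we mention the second kind explicitly.

Reversing the order of the algebras gives another independence and cyclic extension. This is what we mean by \emph{symmetry}.

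\begin{lemma}\label{lem:leading}
\begin{enumerate}
\item A natural independence, and a cyclic extension of it, are determined by their leading parts on alternating words in two algebras.
\item Let $h\in S$, and suppose that no $f(w)$ with $f\in S\setminus\{h\}$ has a leading monomial $h(u)h(v)$. Then the $S$-spaces on which all states but $h$ vanish are closed under the product.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a counterexample $w$ in $A<B$ with the least number $n$ of letters; it is alternating. In (1), let $\Delta$ be the difference of the two formulas. In (2), let $\Delta$ be the part of $f(w)$ involving only $h$, and work with spaces on which the other states vanish. Then $\Delta$ is non-zero and has no leading monomial.

Choose a monomial $M$ of $\Delta$ with the fewest factors. By symmetry we may assume that it has at least two factors in $A$. Put the letters of one of them in an algebra $A'$ and the other letters of $A$ in $A''$, with $A'<A''<B$.

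The grouping $A'|(A''B)$ uses only formulas with fewer than $n$ letters, so the difference, respectively $f(w)$, vanishes. By the grouping $(A'A'')|B$, the same quantity is obtained by expanding the $A$-factors of $\Delta$. This leaves a monomial unchanged if none of its factors mixes $A'$ and $A''$. Otherwise it produces only monomials with more factors. So $M$ keeps its coefficient, a contradiction.
\end{proof}

\begin{lemma}\label{lem:models}
The rules of Theorem \ref{th:states} are natural independences, and those of Theorem \ref{th:traces} are cyclic extensions. For a non-tensor state $h$ of such a rule, $h(xcy)\approx h(xy)h^\pm(c)$ when $c$ comes from a later $(+)$ or earlier $(-)$ algebra than $x,y$, and $h(w)\approx0$ for words of length at least four in two algebras. In rule (a), for $a,a_k\in A$ and $b,b_k\in B$ with $A<B$, we have $\omega(a_1b_1\cdots a_nb_n)\approx0$ for $n\ge2$, and
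\begin{equation}\label{eq:Q}
\omega(ab)=\omega(a)\psi(b)+\theta(a)\omega(b)+\sum_ft_f\big(f(a)f(b)-f(a)\psi(b)-\theta(a)f(b)\big).
\end{equation}
\end{lemma}
\begin{proof}
Apply Proposition \ref{prop:product} with the data \eqref{eq:model} to the states of each type. The product of two augmentations is the augmentation, since a character satisfies \eqref{eq:ind}. Axiom (N2) follows from uniqueness. Free and tensor products are natural and preserve traces.

Centering each letter gives (N4), formula \eqref{eq:Q} and
\[
h(xcy)=h(xy)h^\pm(c)+h(x)\big(h(c)-h^\pm(c)\big)h(y).
\]
It also shows that every monomial of an alternating word (cyclically alternating, for $\omega$) has a one-letter factor. In length at least four, such a monomial is not leading.
\end{proof}

\subsection{Words of length three}

We return to an arbitrary natural independence.

\begin{lemma}\label{lem:three}
For each $h\in S$ there are $h^\pm\in S\cup\{0\}$ such that $h(xcy)\approx h(xy)h^\pm(c)$ when $c$ comes from a later $(+)$ or earlier $(-)$ algebra than $x,y$. Moreover $h^{++}=h^+$ if $h^+\ne0$, and $h^{--}=h^-$ if $h^-\ne0$.
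\end{lemma}
\begin{proof}
By symmetry we treat the sign $+$. Let $\Phi=(h)_{h\in S}$, with values in the commutative algebra $\CC^S$. Take $x,y,z\in A$, $c\in C$ and $e\in E$, with $C,E$ later than $A$. We identify $c,e$ with $\Phi(c),\Phi(e)$, and let $M_c$ be multiplication by $c$. There are operators $N_c,R_c$ on $\CC^S$, linear in $c$, with
\[
\Phi(xcy)\approx N_c\Phi(xy)+R_c\Phi(yx).
\]
For $A<C<E$, the two groupings of $xcey$ give
\begin{equation}\label{eq:E1}
N_{ce}=N_eN_c,\qquad R_{ce}=N_eR_c+R_eM_c .
\end{equation}
By (N4), the moments of $c,e,ce,ec$ do not depend on the order of $C$ and $E$. Hence neither do $\Phi(xcye)$ and $\Phi(xcyez)$. Taking first $E$ and then $C$ as the last algebra gives
\begin{align*}
M_e\Phi(xcy)&\approx N_c\Phi(xye)+R_c\Phi(yex),\\
N_e\Phi(xcyz)+R_e\Phi(zxcy)&\approx N_c\Phi(xyez)+R_c\Phi(yezx).
\end{align*}
The coefficients of $\Phi(xy)$, $\Phi(yx)$ and $\Phi(yzx)$ yield
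\begin{equation}\label{eq:E2}
M_eN_c=N_cM_e+R_cR_e,\qquad M_eR_c=R_cN_e=(N_e+R_e)R_c .
\end{equation}

Let $U$ be the sum of the images of the $R_c$. By \eqref{eq:E2}, $U$ is invariant under $M_e$, and $N_e+R_e=M_e$ on $U$. So $U$ is invariant under all three families. Let $c$ be idempotent, and let $M,N$ be the restrictions of $M_c,N_c$ to $U$. They are idempotent, and $M(M-N)=(M-N)N$, that is, $(2M-1)N=M$. Multiplying by $2M-1$ gives $N=M$. Idempotents span $\CC^S$, so $R_cR_e=0$ for all $c,e$.

Thus $N_c$ commutes with every $M_e$, and is diagonal. By \eqref{eq:E1} its $(h,h)$ entry is multiplicative in $c$, so it equals $h^+(c)$ for some $h^+\in S\cup\{0\}$.

If row $f$ of $R$ vanishes, the two groupings of $xcec'y$, with $c'\in C$ and $A<C<E$, give
\begin{equation}\label{eq:E3}
f(xy)f^+(cec')\approx f(xy)f^+(cc')f^+(e).
\end{equation}
Suppose that an entry $\ell(c)=(R_c)_{hf}$ is not identically zero. By \eqref{eq:E2}, $h=f^+=h^+$. If $f=h$, then \eqref{eq:E1} gives $\ell(c)=2h(c)\ell(c)$ for idempotent $c$, which forces $\ell=0$. So $f^+\ne f$. We have just seen that a non-zero row $g$ requires $g^+=g$, so row $f$ vanishes. Then \eqref{eq:E3} shows that row $h$ vanishes, a contradiction. Hence $R=0$, and \eqref{eq:E3} gives the last assertion.
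\end{proof}

\subsection{Longer words}

Each letter has two \emph{slots}, its left and right sides. A slot is \emph{outer} in a word if it is at the beginning or the end of that word, and \emph{inner} otherwise. Put $f^\pm_{u,s}=f$ if the slot $s$ is outer in $u$, and $f^\pm_{u,s}=f^\pm$ if it is inner. By (N4) and Lemma \ref{lem:three}, inserting at $s$ a letter $c$ from a later or earlier algebra multiplies $f(u)$ by $f^\pm_{u,s}(c)$, up to $\approx$.

Let $w$ be alternating in $A<B$, of length at least three. Let $f(u)g(v)$ be a leading monomial occurring in $h(w)$, where $h\in S$, $u$ is in $A$ and $v$ is in $B$. Insert $c\in C$, with $C$ placed first, last or in the middle, and compare the two groupings. This gives
\begin{align}
f^-_{u,s}&=h^-_{w,s}&&\text{for each slot $s$ of $u$},\label{eq:S1}\\
g^+_{v,s}&=h^+_{w,s}&&\text{for each slot $s$ of $v$},\label{eq:S2}\\
f^+_{u,s}&=g^-_{v,s'}&&\text{if $s$ and $s'$ face each other in $w$}.\label{eq:S3}
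\end{align}
Until the end of this section, call $h$ \emph{tensor} if all its leading parts are those of the tensor product.

\begin{lemma}\label{lem:long}
If $h\in S$ is not tensor, then $h(w)\approx0$ for every word $w$ of length at least four in two algebras.
\end{lemma}
\begin{proof}
Suppose first that $h^+=h^-=h$. At the outer slots of $u$ and $v$, \eqref{eq:S1} and \eqref{eq:S2} show that the leading monomials of $h$ involve only $h$. Applied to another state at an outer slot of $w$, they give the hypothesis of Lemma \ref{lem:leading}(2); in length two it holds by (N4).

Setting the other states equal to zero therefore gives a one-state rule satisfying (N1)--(N4), with the same leading parts as $h$. By Muraki's theorem \cite{Mur}, it is the tensor, free, Boolean, monotone or antimonotone product. The condition $h^\pm=h$ leaves only the first two. For the free product, Lemma \ref{lem:models} applies.

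Now suppose that $(h^+,h^-)\ne(h,h)$. We may take $w$ alternating. Let $f(u)g(v)$ occur in $h(w)$. We use the following observation.
\begin{itemize}
\item[$(*)$] If $w$ begins or ends in $A$, and an outer slot of $u$ is inner in $w$, then $h=h^-$.
\end{itemize}
Indeed, \eqref{eq:S1} gives $f=h^-$, hence $f^-=h^-$. At an outer slot of $w$ it then gives $h=h^-$.

If $w$ has even length, $(*)$ and its symmetric version both apply, which is impossible. So $h(w)\approx0$ in even length at least four.

For odd length, we may assume by symmetry that $w=a_1b_1\cdots b_{m-1}a_m$ with $m\ge3$. By \eqref{eq:S2}, $g=h^+$. We claim that $f=h$, and that either $u$ begins with $a_1$ and ends with $a_m$, or $u=a_3a_2a_1$.

If $h\ne h^-$, this follows from $(*)$ and \eqref{eq:S1}. If $h=h^-$, then $f=h$ by \eqref{eq:S1}, and $f^+=g\ne h$. Suppose in this case that an outer slot of $u$ is inner in $w$. Then \eqref{eq:S3} gives $g^-=h$. By \eqref{eq:S3} again, each of the $2(m-2)$ inner slots of $v$ faces an outer slot of $u$. Hence $m=3$. If $v=b_1b_2$, both slots of $a_2$ would be outer in $u$, which is impossible. So $v=b_2b_1$ and $u=a_3a_2a_1$. This proves the claim.

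Fix such a monomial $h(u_0)g(v_0)$, and let $s$ be the slot facing $a_m$ in $u_0$. It belongs to a letter $a_j$ with $1<j<m$. Take $A<C<B$ and $c,c'\in C$. In $w$, replace $a_m$ by $c'$ and insert $c$ at $s$.

The grouping $A|(CB)$ has even length $2m-2\ge4$, so the leading part is zero. In the grouping $(AC)|B$, a monomial $h(u)g(v)$ becomes $h(u')g(v)$. By the claim, $u'$ has length two if $s$ faces $a_m$ in $u$, and length four otherwise. Only the first case contributes, and in that case $u$ can be recovered from $s$ and the word $u$ with $a_m$ deleted. So the contribution of $h(u_0)g(v_0)$ does not cancel, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{th:states}}\label{sec:proofstates}

Let $h$ be non-tensor, with $g=h^+\ne0$. We know that $g^+=g$. Let $x,y\in A$.

For $A<B<C$, consider $h(xbcb'c'y)$. The grouping $A|(BC)$ gives $h(xy)g(bcb'c')$. The grouping $(AB)|C$ has length five, so the leading part is zero by Lemma \ref{lem:long}. Hence $g$ is not tensor.

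Next consider $h(xcec'y)$. Its leading part is $h(xy)g(cc')g^-(e)$ if $A<E<C$, and $h(xy)g(cc')h^-(e)$ if $E<A<C$. In both cases we may group $A$ with $E$. By Lemma \ref{lem:long}, only monomials of the second kind contribute, and these do not depend on the order of $A$ and $E$. Hence $g^-=h^-$.

So $h^+$ is non-tensor and has the type of $h$. By symmetry, the same holds for $h^-$ if it is non-zero. These data define a rule as in the theorem. By Lemmas \ref{lem:models}, \ref{lem:three} and \ref{lem:long}, it has the same leading parts as the given independence. By Lemma \ref{lem:leading}, the two coincide. \qed

\section{Cyclic extensions}\label{sec:traces}

Fix a cyclic extension. For $A<B$, write
\[
\omega(ab)=\sum_ff(a)Q_f(b)=\sum_fQ^f(a)f(b),
\]
where $f$ runs through $S\cup\{\omega\}$ and $Q_f,Q^f$ are linear combinations of these functionals. Let $r$ be the coefficient of $\omega(a)\omega(b)$. Let $\Omega_n$ be the leading part of $\omega(w_n)$, where $w_n=a_1b_1\cdots a_nb_n$. We write its monomials with the $A$-factor first.

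By traciality and Lemma \ref{lem:leading}, the $\Omega_n$ determine the extension. Symmetry exchanges $Q_f$ with $Q^f$, and $f^+$ with $f^-$.

\subsection{States which interact with the trace}

\begin{lemma}\label{lem:coupling}
Let $f\in S$ with $Q_f\ne0$.
\begin{enumerate}
\item We have $f^-=Q^\omega$. If $\Omega_2=0$, then also $f^+=Q_\omega$.
\item The state $f$ is not tensor. For $n\ge2$, no monomial of $\Omega_n$ has $\omega$ in its second factor.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take $x,y\in A$, $c\in C$ and $e\in E$ with $A<E$. We compute the coefficient of $f(xy)$ in $\omega(xcye)$. If $E$ is last, write the word as $xcy\cdot e$. Since $\omega(xcy)=\omega(yxc)$ does not contain $f(xy)$, the coefficient is $f^\pm(c)Q_f(e)$, according as $C>A$ or $C<A$.

If $C$ is first or last, rotate the word to $yex\cdot c$. Among the moments of $yex$, only $\omega(yex)=\omega(xye)$ contains $f(xy)$. So the coefficient is $Q^\omega(c)Q_f(e)$ or $Q_\omega(c)Q_f(e)$, respectively.

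For $C<A<E$ both computations apply, and give $f^-=Q^\omega$. If $\Omega_2=0$, group $C$ with $E$. Only monomials of the second kind contribute, so the orders $A<C<E$ and $A<E<C$ give the same leading part. Hence $f^+=Q_\omega$.

(2) Take $A<B<C$, and replace $b_n$ by $bcb'$ in $w_n$. We collect the leading monomials whose $B$-factor is $f$ applied to a word beginning with $b'$. The grouping $(AB)|C$ gives
\[
\omega(a_1b_1\cdots a_nbb')\,Q_\omega(c)+\sum_{g\in S}g(b'a_1b_1\cdots a_nb)\,Q_g(c).
\]
The first term contributes nothing, since the run $bb'$ stays intact. The sum contributes $f(a_1\cdots a_n)f(b'b_1\cdots b_{n-1}b)Q_f(c)$ if $f$ is tensor, and nothing otherwise.

In the grouping $A|(BC)$, a monomial $k(u)\,\omega(vb_n)$ of $\Omega_n$ contributes $k(u)f(b'vb)Q_f(c)$. Monomials with a state in the second factor contribute nothing, by Lemma \ref{lem:three}.

So the part of $\Omega_n$ with $\omega$ in the second factor is $f(a_1\cdots a_n)\,\omega(b_1\cdots b_n)$ if $f$ is tensor, and zero otherwise. This part must be invariant under rotation of the indices, which excludes the first case.
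\end{proof}

\begin{proposition}\label{prop:coupled}
If $Q_f\ne0$ or $Q^f\ne0$ for some $f\in S$, the extension is of the form (a).
\end{proposition}
\begin{proof}
By symmetry, assume that some $Q_f\ne0$. Lemma \ref{lem:coupling}(1) shows that $Q^\omega$ has no $\omega$-component, so $r=0$.

The moments of $ab$ are bilinear in those of $a$ and $b$. This defines a product on $\CC^S\oplus\CC$, which is associative by (N3). The summand $\CC$ is an ideal of square zero with quotient $\CC^S$. The quotient acts on it from the right and from the left through $\psi:=Q_\omega$ and $\theta:=Q^\omega$. These forms are therefore multiplicative, that is, $\psi,\theta\in S\cup\{0\}$.

Orthogonal idempotents lift modulo a nilpotent ideal, so the quotient map has a multiplicative section $u\mapsto(u,\sum_{f\in S}t_fu_f)$. Expanding the product along this section and the ideal gives exactly \eqref{eq:Q}, with the sum taken over $S$.

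We show that $\Omega_n=0$ for $n\ge2$. Suppose that $k(u)g(v)$ occurs in $\Omega_n$. By Lemma \ref{lem:coupling}(2), $g\in S$. Take $A<B<C$, and insert $c$ at an outer slot of $v$. The grouping $(AB)|C$ has leading part $\Omega_n\,\psi(c)$, because the states with $Q_f\ne0$ are not tensor. In the grouping $A|(BC)$, our monomial is multiplied by $g(c)$. Hence $g=\psi$.

In particular $\psi\ne0$ and $Q^\psi\ne0$. So the symmetric argument applies and gives $k=\theta$; thus $\theta\ne0$ and $Q_\theta\ne0$. It follows that $\psi,\theta$ are non-tensor states, that $\psi^+=\psi$, and that all monomials of all $\Omega_m$, $m\ge2$, have the form $\theta(u)\psi(v)$.

Fix a monomial $\theta(u_0)\psi(v_0)$ of $\Omega_n$, and consecutive letters $b_ib_j$ of $v_0$. With $A<B<C$, replace $b_i$ by $b_ic$ and $b_j$ by $c'b_j$ in $w_n$. The grouping $(AB)|C$ uses $\Omega_2$, and so applies $\theta$ to rotations of $w_n$. The leading part is therefore zero.

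In the grouping $A|(BC)$, a factor $\psi(v)$ becomes, up to $\approx$,
\[
\begin{cases}
\psi(v)\psi(cc')&\text{if $b_j$ immediately follows $b_i$ in $v$},\\
\psi^-(v)\psi(c'c)&\text{if $v$ begins with $b_j$ and ends with $b_i$},\\
0&\text{otherwise}.
\end{cases}
\]
So $\theta(u_0)\psi(v_0)\psi(cc')$ does not cancel, a contradiction.

Since $\Omega_2=0$, Lemma \ref{lem:coupling} and its symmetric version show that every state with $Q_f\ne0$ or $Q^f\ne0$ is non-tensor of type $(\psi,\theta)$. This includes $\psi$ and $\theta$ when they are non-zero. It also includes every other $f$ with $t_f\ne0$, because then $Q_f=t_f(f-\psi)$. Hence $\psi,\theta,(t_f)$ define a rule (a). By Lemma \ref{lem:models}, it has the same $\Omega_n$ as the given extension.
\end{proof}

\subsection{Uncoupled extensions}

Muraki's theorem does not cover the remaining case, since the rule is defined only on traces and $r$ may vanish.

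\begin{lemma}\label{lem:order}
Suppose that $\omega(ab)=r\,\omega(a)\omega(b)$, and let $n\ge2$. Then $\Omega_n$ involves only $\omega$. It has the form $\alpha(a_1,\dots,a_n)\,\omega(b_1\cdots b_n)$ or the form $\omega(a_1\cdots a_n)\,\beta(b_1,\dots,b_n)$.
\end{lemma}
\begin{proof}
Throughout, $A<B<C$. Suppose that $k(u)g(v)$ occurs in $\Omega_n$ with $g\in S$, and insert $c$ at an outer slot of $v$. The grouping $A|(BC)$ produces $k(u)g(v)g(c)$, whereas $(AB)|C$ gives $r\,\Omega_n\,\omega(c)$. This contradiction and symmetry prove the first assertion.

Consider a cyclic word obtained by arranging the $2n$ pieces $x_ia_iy_i$ and $x'_ic_iy'_i$ in any order, where $x_i,y_i,x_i',y_i'$ are letters of $B$. Let $\xi$ be the $n$-cycle such that $a_{\xi(i)}$ is the next letter of $A$ after $a_i$.

In the grouping $A|(BC)$, each monomial of $\Omega_n$ removes the $a_i$ and rearranges the arcs between them. It thus joins $x_i$ to $y_{\varsigma(i)}$ for a permutation $\varsigma$. Let $\alpha_{\xi,\varsigma}$ be the coefficient of this rearrangement. It is a combination of moments of the $a_i$ which depends only on $\xi$ and $\varsigma$, and it vanishes unless $\varsigma\xi$ is an $n$-cycle. Define $\beta_{\zeta,\varsigma'}$ in the same way for the $c_i$ and the grouping $(AB)|C$. We must show that only the identity occurs as $\varsigma$, or only the identity occurs as $\varsigma'$.

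Suppose that $\beta_{\zeta,\varsigma'}\ne0$ with $\varsigma'\ne\mathrm{id}$. Take a word as above with the $c_i$ in the order $\zeta$. Let $\xi$ and $\xi'$ be the orders of the $a_i$ before and after the rearrangement $\varsigma'$. The word in $B$ obtained from both rearrangements determines $(\varsigma,\varsigma')$. Its coefficient is $\beta_{\zeta,\varsigma'}\alpha_{\xi',\varsigma}$ in one grouping, and a multiple of $\alpha_{\xi,\varsigma}$ in the other. Hence
\[
\alpha_{\xi',\varsigma}\ne0\ \Longrightarrow\ \alpha_{\xi,\varsigma}\ne0 .
\]

The rearrangement $\varsigma'$ reverses the cyclic order of some three arcs between the $c_i$. Put one piece $x_ia_iy_i$ in each of two of these arcs, and all the others in the third. In this way $\xi'$ can be any $n$-cycle, with $\xi$ obtained from it by exchanging any two neighbours. Such exchanges connect all $n$-cycles.

So if $\varsigma$ occurs at all, then $\varsigma\xi$ is an $n$-cycle for every $n$-cycle $\xi$. If $\varsigma(i)=j\ne i$, a cycle with $\xi(j)=i$ contradicts this. Hence $\varsigma=\mathrm{id}$.
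\end{proof}

\subsection{Proof of Theorem \ref{th:traces}}\label{sec:prooftraces}

By Lemma \ref{lem:models} and Proposition \ref{prop:coupled}, it remains to treat the case $\omega(ab)=r\,\omega(a)\omega(b)$. Rescaling $\omega$, we may assume that $r\in\{0,1\}$. We compute $\Omega_n$ by induction on $n$. The formulas to be proved are symmetric, so by Lemma \ref{lem:order} we may assume at each step that
\[
\Omega_n=\alpha(a_1,\dots,a_n)\,\omega(b_1\cdots b_n).
\]
For $A<B<C$, the two groupings of $a_1b_1c_1\,b_2a_2c_2\,a_3b_3c_3\cdots a_nb_nc_n$ give, after cancelling $\omega(c_1\cdots c_n)$,
\begin{equation}\label{eq:square}
\alpha(a_1,\dots,a_n)\,\alpha(b_1,\dots,b_n)\approx\alpha(a_1b_1,\,b_2a_2,\,a_3b_3,\dots,a_nb_n).
\end{equation}
Every cyclic arrangement of the arguments on the right has $2n-2$ cyclic runs. So the right-hand side is computed by $\Omega_{n-1}$.

If $r=0$, then $\Omega_1=0$, and \eqref{eq:square} gives $\Omega_n=0$ for all $n$. This is rule (a) with $\psi=\theta=0$ and all $t_f=0$.

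If $r=1$, write $\Omega_2=\varepsilon\,\omega(a_1a_2)\omega(b_1b_2)$. For $n=2$, \eqref{eq:square} reads $\varepsilon^2=\varepsilon$. For $n\ge3$, the two groupings of $a_1b_1c\,a_2\,c'a_3b_3\cdots a_nb_n$ give
\[
\alpha(a_1,\dots,a_n)\,\omega(b_1b_3\cdots b_n)\,\omega(cc')\approx\varepsilon\,\omega(a_1b_1a_2a_3b_3\cdots a_nb_n)\,\omega(cc').
\]
By induction, $\Omega_n=\varepsilon^{n-1}\omega(a_1\cdots a_n)\,\omega(b_1\cdots b_n)$ for $n\geq2$. These are the leading parts of the free product if $\varepsilon=0$, and of the tensor product if $\varepsilon=1$. By Lemma \ref{lem:leading}, the extension is of the form (b). \qed

\end{document}
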